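\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\ord}{\operatorname{ord}}

\title[Monogenic partial torsion fields]{The density of monogenic partial torsion fields of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K_n$ be the field generated by the $x$-coordinate of a point of order $n$ on an elliptic curve over $\QQ$. For each $n$, we decide whether $K_n$ is monogenic for all curves outside a set of density zero. The proportion of curves with $K_n$ monogenic is an explicit Euler product for $n=2$ (about $63.6\%$) and for $n=3$ (about $2.18\%$), and it is zero for every $n\ge4$. We also enlarge the family of monogenic quartic fields $T^4-6T^2-\alpha T-3$ of Gassert, Smith and Stange, and show that the new condition is necessary for almost all $\alpha$. The results are unconditional.
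\end{abstract}

\maketitle

\section{Introduction}

We start with one family of quartic fields. A \emph{generator} of a number field $K$ will mean an element $\theta$ with $\OO_K=\ZZ[\theta]$, and $K$ is \emph{monogenic} if it has one.

\begin{theorem}\label{thm:field}
Let $\alpha\ne\pm8$ be an integer, and let $K$ be the field defined by the irreducible polynomial $T^4-6T^2-\alpha T-3$. Then $K$ is monogenic if
\begin{equation}\label{eq:alpha}
\text{the odd part of $\alpha^2-64$ is squarefree and } v_2(\alpha^2-64)\in\{0,2,9,12,13\}.
\end{equation}
There is a $\delta>0$ such that, for all but $O(X^{1-\delta})$ of the integers $|\alpha|\le X$, the converse holds and $K$ has at most one generator up to sign and translation.
\end{theorem}

With valuation $0$ or $2$, condition \eqref{eq:alpha} says that $\alpha\pm8$ are squarefree, and monogenicity is then the main theorem of Gassert, Smith and Stange \cite{GSS}. The first additional values of $\alpha$ are
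\[
\pm24,\ \pm40,\ \pm88,\ \pm104,\ \pm168,\ \pm216,\ \pm232,\ \pm248.
\]

For an elliptic curve $E/\QQ$ and a point $P$ of exact order $n$, call $K_n=\QQ(x(P))$ a \emph{partial torsion field}. The field of Theorem \ref{thm:field} is $K_3$ for the curve
\[
E_\alpha: y^2=x^3+\alpha x^2+16x,
\]
with $T=4/x$. These curves have a twist with a rational point of order $4$, and they form a set of density zero. Our main purpose is to treat general curves and all $n$.

\begin{theorem}\label{thm:criterion}
Let $E/\QQ$ be an elliptic curve with $j\ne0,1728$ and third division polynomial $\Psi_3$. The maximal order of $\QQ[x]/(\Psi_3)$ has the form $\ZZ[\lambda x+\mu]$ with $\lambda,\mu\in\QQ$ if and only if the following three conditions hold:
\begin{enumerate}
\item at each prime $p\ge5$, the reduction type of $E$ is $I_0$, $I_1$, $I_0^*$ or $I_1^*$;
\item either $v_3(j)=2$; or $v_3(j-1728)\in\{5,7,9,\dots\}$; or $v_3(j-1728)=3$, $3\mid v_3(j)$ and $j$ is not a cube in $\QQ_3$;
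\item either $v_2(j)\in\{-1,0,3,10\}\cup\{12,15,18,\dots\}$, or $j\in16+64\ZZ_2$.
\end{enumerate}
In particular, these conditions imply that $K_3$ is monogenic.
\end{theorem}

We call such a curve \emph{admissible}. Every elliptic curve over $\QQ$ has a unique model $y^2=x^3+Ax+B$ with $A,B\in\ZZ$ and with no prime $p$ satisfying both $p^4\mid A$ and $p^6\mid B$. Its \emph{height} is $\max(4|A|^3,27B^2)$. There are $\asymp X^{5/6}$ curves of height at most $X$.

\begin{theorem}\label{thm:main}
For each $n\ge2$ there is a $\delta>0$ such that the following holds for all but $O(X^{5/6-\delta})$ of the elliptic curves of height at most $X$.
\begin{enumerate}
\item If $n\le3$, every generator of $K_n$ has the form $\lambda x(P)+\mu$ with $\lambda,\mu\in\QQ$. In particular, $K_3$ is monogenic if and only if $E$ is admissible.
\item If $n\ge4$, then $K_n$ is not monogenic.
\end{enumerate}
As $X\to\infty$, the proportion of curves for which $K_n$ is monogenic tends to
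\[
\begin{dcases*}
\frac{245}{243}\,\frac{\zeta(5)}{\zeta(2)}=0.6355\ldots & if $n=2$,\\
\frac{69}{1408}\,\zeta(5)\prod_p\Big(1-\frac2{p^2}+\frac1{p^3}\Big)=0.0217\ldots & if $n=3$,\\
0 & if $n\ge4$.
\end{dcases*}
\]
\end{theorem}

A curve that is semistable at $3$ is never admissible: either $v_3(j)<0$, or $3\mid v_3(j)$ and $2\mid v_3(j-1728)$. So $K_3$ is non-monogenic for almost all curves whose bad reduction is everywhere of type $I_1$, and the $4$-torsion hypothesis cannot simply be deleted from \cite[Theorem 1.2]{GSS}.

In \cite{GSS} it is asked whether the torsion values of the Fueter coordinate $T$ give the best power bases for other $n$ too. For larger odd $n$, the curves $E_\alpha$ almost never have a power integral basis of any kind.

\begin{theorem}\label{thm:fueter}
For each odd $n\ge5$ there is a $\delta>0$ such that the field $K_n$ of $E_\alpha$ is monogenic for only $O(X^{1-\delta})$ of the integers $|\alpha|\le X$.
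\end{theorem}

The exceptional set in Theorem \ref{thm:main} cannot be removed. It is infinite for $n=3$ because of the curves $E_\alpha$, and for $n=4$ by Section \ref{sec:related}. We do not know whether it is finite for large $n$. The exponents $\delta$ that we obtain are very small.

Fleckinger and V\'erant \cite{FV} gave integral bases for the fields of Theorem \ref{thm:field}. Further families of monogenic quartic fields were found after \cite{GSS} by Smith \cite{SmithTwo} and by Harrington and Jones \cite{HJ}. Three two-parameter families were observed experimentally in \cite[\S8]{GSS}, and Section \ref{sec:local} gives exact criteria for their polynomials to be monogenic. In the negative direction, Smith \cite{SmithDiv} used the splitting of small primes to show that many full division fields $\QQ(E[n])$ are not monogenic. Alp\"oge, Bhargava and Shnidman \cite{ABS} proved that a positive proportion of quartic fields are non-monogenic although they have no local obstruction. The closest density theorem known to us is that of Nguyen-Dang \cite{ND} for pure fields, which rests on local obstructions at Eisenstein primes. To our knowledge, the limit in Theorem \ref{thm:main} had not been determined for any $n$.

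Our method is to show that, for almost all members of a family, every generator comes from a generator over the polynomial ring of parameters. These generic generators are classified in Section \ref{sec:generic}, using weights and modular units. The idea that solutions in a family should be parametric is familiar from Thomas's work on Thue equations \cite{Thomas}; see \cite{AMZ} for recent results. The specialization argument in Section \ref{sec:special} has two parts. For very large generators we use the auxiliary function and Wronskian of Thue \cite{Thue}, with the parameter as the variable, together with Gy\H ory's effective height bound \cite{EG}. For the others we interpolate by polynomials on a short progression. This is in the spirit of the determinant method \cite{BP,HB} and of the absolute Siegel lemma \cite{RT}. The progression has more dimensions than the parameter space, and we differentiate in the redundant directions. That step was suggested by the passage from sections over general curves to generic sections in \cite{GHMS}.

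\section{Translates of the third division polynomial}\label{sec:local}

For $E:y^2=x^3+Ax+B$, put $s=-A/3$ and $t=-4B$. Then $\Psi_3/3$ is the polynomial
\[
f_{s,t}(T)=T^4-6sT^2-tT-3s^2.
\]
With $m=64s^3-t^2$, its discriminant is $-27m^2$, and
\begin{equation}\label{eq:j}
j=\frac{(48s)^3}{m},\qquad j-1728=\frac{1728t^2}{m},\qquad \frac{j}{j-1728}=\frac{64s^3}{t^2}.
\end{equation}
We attach the same $m$ and $j$ to every translate of $f_{s,t}$. A quartic $T^4+aT^3+bT^2+cT+d$ is such a translate exactly when its invariant $12d-3ac+b^2$ vanishes.

Call a monic separable $f\in\ZZ_p[T]$ \emph{maximal} if $\ZZ_p[T]/(f)$ is a maximal order. Suppose that the repeated factors of $f$ modulo $p$ are linear. By Dedekind's criterion, $f$ is then maximal if and only if $v_p(f(T_0))=1$ for a lift $T_0$ of each repeated root.

\begin{proposition}\label{prop:odd}
Let $p$ be odd. Then $f_{s,t}(T-\mu)\in\ZZ_p[T]$ if and only if $s,t,\mu\in\ZZ_p$. Assume this.
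\begin{enumerate}
\item For $p\ge5$, the polynomial is maximal if and only if $v_p(m)\le1$.
\item For $p=3$, it is maximal if and only if $v_3(m)\le1$ and either $3\mid t$ or $m\not\equiv\pm1\pmod9$.
\end{enumerate}
\end{proposition}

\begin{proof}
The coefficient of $T^3$ is $-4\mu$, so we may take $\mu=0$. The first claim follows.

{\bf Case I: $p\ge5$.} We may assume $p\mid m$. If $p\mid s$, then $p\mid t$, the repeated root is $0$, and $p^2$ divides both $m$ and $f_{s,t}(0)$. Otherwise $s$ is the square of a unit. After scaling $T$ we have $s=1$ and $t\equiv-8\pmod p$. Now $f_{1,t}=(T-1)^3(T+3)-(t+8)T$ and $v_p(t+8)=v_p(m)$.

{\bf Case II: $p=3$.} Here $f_{s,t}\equiv T(T-t)^3$. If $3\mid t$, maximality means $3\nmid s$, which is equivalent to $v_3(m)\le1$. Otherwise write $t^2=1+3u$. Then
\[
f_{s,t}(t)\equiv3(u+s-s^2),\qquad m\equiv s^3-1-3u\pmod 9.
\]
Checking $s\equiv0,1,-1\pmod3$ shows that $9\mid f_{s,t}(t)$ exactly when $m\equiv0,\pm1\pmod9$.
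\end{proof}

Over $\ZZ_2$, a substitution $T\mapsto\pm T+T_0$ makes the coefficient of $T^3$ equal to $0$, $-2$ or $-1$. So every integral translate is equivalent to one of the following, with parameters in $\ZZ_2$:
\begin{align*}
f_1&=T^4-6sT^2-tT-3s^2,\\
f_2&=T^4-2T^3-6uT^2-(2w+6u^2)T+w,\\
f_3&=T^4-T^3-3uT^2-(4w+3u^2)T+w.
\end{align*}
For $f_2$ and $f_3$ we have $m=-4m_2$ and $m=-m_3$ respectively, where
\begin{align*}
m_2&=w^2+(6u^2+6u+1)w+9u^4+2u^3,& j&=-432(1+4u)^3/m_2,\\
m_3&=16w^2+(24u^2+12u+1)w+9u^4+u^3,& j&=-27(1+8u)^3/m_3.
\end{align*}

\begin{proposition}\label{prop:two}
Let $p=2$.
\begin{enumerate}
\item $f_1$ is maximal if and only if $t$ is odd, or $s$ is odd and $t\equiv2\pmod4$.
\item $f_2$ is maximal if and only if $m_2\equiv1,2\pmod4$.
\item $f_3$ is maximal if and only if $4\nmid m_3$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $t$ is odd, so is $\Disc f_1$. If $t$ is even, then $f_1\equiv(T+s)^4\pmod2$. We have $4\mid f_1(0)$ for even $s$, and $f_1(1)\equiv-t\pmod4$ for odd $s$.

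Next, $f_2\equiv(T+w)^4\pmod2$, with $f_2(0)=w$ and $f_2(1)\equiv-1-w\pmod4$. So $f_2$ is maximal exactly when $w^2+w\equiv2\pmod4$. Since $m_2-(w^2+w)\equiv0$ or $3\pmod4$, this gives (2).

Finally, $m_3\equiv w\pmod2$. If $w$ is even, then $f_3\equiv T(T+1)(T+u)^2\pmod2$ and $f_3(u)\equiv u^4+u^3+w\equiv m_3\pmod4$.
\end{proof}

With integer parameters, $f_1,f_2,f_3$ are the three families of \cite[\S8]{GSS}, and the two propositions decide when a root is a generator. In terms of the coefficients $a$ and $c$, the condition $3\mid t$ of Proposition \ref{prop:odd} reads $a\equiv c\pmod3$.

\section{Two families of elliptic curves}\label{sec:families}

We treat the following two families together. Each is defined over a polynomial ring $\cA=\QQ[\ba]$ in $k\le2$ variables, and its discriminant is a constant multiple of $D$. The parameter will be specialized to integer points $b$ of a box $\cB$, on which $|D|\ll H^\kappa$.
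\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l|l|l|l|l}
Family & Curve & $\ba$ & $D$ & $\cB$ & $\kappa$ & $n$\\ \hline
Weierstrass & $y^2=x^3+Ax+B$ & $(A,B)$ & $4A^3+27B^2$ & $|A|\le H^2$, $|B|\le H^3$ & $6$ & $\ge2$\\
Fueter & $E_\alpha$ & $\alpha$ & $\alpha^2-64$ & $|\alpha|\le H$ & $2$ & odd, $\ge3$
\end{tabular}
\end{center}
Throughout, $n$ is fixed, $H$ is large, and implied constants may depend on $n$.

\subsection{The generic fields}

Let $\Omega$ be the set of elements of order $n$ in $(\ZZ/n\ZZ)^2$, taken up to sign, and let $N=\#\Omega$. Thus $N=3$ for $n=2$, $N=4$ for $n=3$, and $N\ge6$ otherwise. Put
\[
G=\mathrm{GL}_2(\ZZ/n\ZZ)/\{\pm1\},\quad G_0=\mathrm{SL}_2(\ZZ/n\ZZ)/\{\pm1\},\quad
U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad V=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
and $g=\#G$. Let $P_0,Q_0\in\Omega$ be the standard basis vectors. Then $U$ fixes $P_0$, and $V$ exchanges $P_0$ and $Q_0$. The group $G_0$ is transitive on $\Omega$ and is generated by $U$ and $VUV^{-1}$.

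Let $\cL$ be the field generated over $\QQ(\ba)$ by the $x$-coordinates $x_P$, $P\in\Omega$, of the points of order $n$. Its Galois group is $G$, and $G_0$ is the subgroup fixing the constants. This is classical for the Weierstrass family. For the Fueter family, $j=(\alpha^2-48)^3/(\alpha^2-64)$, so $\alpha$ may be identified with the Hauptmodul $8+256q+\cdots$ of $\Gamma_0(4)$. The claim follows because $\Gamma_0(4)$ surjects onto $G_0$ for odd $n$.

At a place of residue characteristic not dividing $6n$ where $D$ has valuation $1$, the reduction type is $I_1$. By the theory of the Tate curve, ramification there is tame and
\begin{equation}\label{eq:inertia}
\text{the inertia groups are conjugate to $\langle U\rangle$.}
\end{equation}
This applies to the family and to its specializations.

Let $R$ and $\tR$ be the integral closures of $\cA$ in $\QQ(\ba,x_{P_0})$ and in $\cL$. They are \'etale over $\cA[1/D]$. They are normal of dimension at most two, hence projective and so free over $\cA$. For $W\in R$ we write $W_P$ for the conjugates, with $W_{P_0}=W$ and $\sigma W_P=W_{\sigma P}$.

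Put $r=N-1$. Fix a basis $1,\omega_1,\dots,\omega_r$ of $R$, scaled so that its $\ZZ[\ba]$-span is a ring. By \eqref{eq:inertia}, its discriminant is $cD^\ell$, where $c$ is a non-zero integer and
\[
\ell=N-\#(\Omega/\langle U\rangle)\le N-2.
\]
We identify a vector $w=(w_i)$ with $\sum w_i\omega_i$. The index form $I(\ba;w)\in\ZZ[\ba,w]$ is homogeneous of degree $\binom N2$ in $w$ and satisfies
\begin{equation}\label{eq:index}
\prod_{P\ne Q}(w_P-w_Q)=\pm I(\ba;w)^2\,cD^\ell.
\end{equation}

\begin{lemma}\label{lem:affine}
Let $G$ act on a field, and let $(\xi_P)$ and $(\theta_P)$ be equivariant families in it, with the $\theta_P$ distinct. Suppose that $\lambda=(\xi_{P_0}-\xi_{Q_0})/(\theta_{P_0}-\theta_{Q_0})$ is fixed by $G_0$. Then $\xi_P=\lambda\theta_P+\mu$ for all $P$, where $\lambda$ and $\mu$ are fixed by $G$.
\end{lemma}

\begin{proof}
The element $\mu=\xi_{P_0}-\lambda\theta_{P_0}=\xi_{Q_0}-\lambda\theta_{Q_0}$ is fixed by $U$ and by $VUV^{-1}$, hence by $G_0$. Transitivity gives the relation for all $P$. The relation determines $\lambda$ and $\mu$, so they are fixed by $G$.
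\end{proof}

\subsection{Typical parameters}

\begin{lemma}\label{lem:squares}
For $M\ge1$, the proportion of $b\in\cB$ such that $m^2\mid D(b)$ for some $m>M$ is $O(M^{-1/2}+H^{-1/4})$.
\end{lemma}

\begin{proof}
In the Fueter family, one of $\alpha\pm8$ is divisible by the square of an integer $\gg M^{1/2}$, and the bound follows.

In the Weierstrass family, discard the $O(H^3)$ pairs with $AD=0$. Given $A$ and $m$, the number of solutions $B$ of $27B^2\equiv-4A^3\pmod{m^2}$ is
\[
\ll_\varepsilon m^\varepsilon\gcd(A^3,m^2)^{1/2}\le m^{1/3+\varepsilon}\gcd(A,m).
\]
So the range $M<m\le H^2$ contributes
\[
\ll\sum_{M<m\le H^2}H^2m^{1/3+2\varepsilon}(H^3m^{-2}+1)\ll H^5M^{-1/2}+H^{19/4}.
\]
If $m>H^2$, then $27B^2-lm^2=-4A^3$ with $0<|l|\ll H^2$. By the divisor bound in quadratic fields, each $(A,l)$ gives $O(H^\varepsilon)$ pairs $(B,m)$. This range contributes $O(H^{4+\varepsilon})$.
\end{proof}

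Let $0<\eta\le1/8$ be a constant, to be chosen in Section \ref{sec:special}. Call $b\in\cB$ \emph{typical} if
\begin{enumerate}
\item[(T1)] $|D(b)|\ge H^{\kappa-1/4}$;
\item[(T2)] no $m>H^\eta$ has $m^2\mid D(b)$;
\item[(T3)] the fibre $L_b=\tR/(\ba-b)$ is a field.
\end{enumerate}
Condition (T1) fails for a proportion $O(H^{-1/8})$ of $\cB$. Condition (T3) fails on a thin set. By the large sieve, a thin set has $O(H^{k-1/2}\log H)$ integer points in any cube of side $H$ \cite[Chapter 13]{Serre}. With Lemma \ref{lem:squares}, we see that all but a proportion $O(H^{-\eta/2})$ of $\cB$ is typical. In the Weierstrass family, (T1) and (T2) force $A\ne0$.

For typical $b$, the field $L_b$ has Galois group $G$, and the image $K$ of $R$ is the field $K_n$ of the specialized curve. The images of $1,\omega_1,\dots,\omega_r$ span an order $R_b$ in $K$. Let $D_1$ be the product of the primes $p\nmid6n$ with $v_p(D(b))=1$. By (T2) we have $|D(b)|/D_1\ll H^{3\eta}$, and by \eqref{eq:inertia} we have $D_1^\ell\mid\Disc K$. Therefore
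\begin{equation}\label{eq:typical}
D_1\ge H,\qquad [\OO_K:R_b]\ll H^{3\ell\eta/2},\qquad |\Disc K|\le|cD(b)^\ell|.
\end{equation}

\begin{lemma}\label{lem:gap}
Put $\gamma=1/g^2$. Let $b$ be typical and let $\theta$ be a generator of $K$. If $\xi\in\OO_K$ satisfies $|\xi_P-\xi_Q|\le H^\gamma|\theta_P-\theta_Q|$ for all $P,Q$, then $\xi\in\QQ\theta+\QQ$.
\end{lemma}

\begin{proof}
Since $\xi\in\ZZ[\theta]$, the quotient $\lambda$ of Lemma \ref{lem:affine} is an algebraic integer. Its conjugates have absolute value at most $H^\gamma$. Hence $|\Disc\QQ(\lambda)|\le(2H^\gamma)^{g(g-1)}<D_1$, and some $p\mid D_1$ is unramified in $\QQ(\lambda)$. By \eqref{eq:inertia}, every conjugate of $U$ fixes $\lambda$. So $G_0$ fixes $\lambda$, and Lemma \ref{lem:affine} applies.
\end{proof}

Let $b_0$ be typical. On the complex polydisc of radius $H^{1/2}$ about $b_0$ we have $D=D(b_0)+O(H^{\kappa-1/2})$, so $|D|\asymp|D(b_0)|$ by (T1). We may therefore choose a branch of the cover and regard the elements of $\tR$ as holomorphic functions on this polydisc. Each fixed element is bounded there by $H^{O(1)}$. Complex conjugation acts through an element $\tau\in G$, in the sense that $\overline{f(z)}=(\tau f)(\bar z)$. The branch also embeds $L_b$ in $\CC$ for each typical $b$ in the polydisc.

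\section{Generic generators}\label{sec:generic}

Call $W\in R$ a \emph{generic generator} if $R=\cA[W]$, that is, if its index form is a non-zero constant. In that case $\prod_{P\ne Q}(W_P-W_Q)$ is a constant multiple of $D^\ell$, and $(\xi_P-\xi_Q)/(W_P-W_Q)\in\tR$ for every $\xi\in R$.

\subsection{The Weierstrass family}

\begin{proposition}\label{prop:genW}
In the Weierstrass family there is no generic generator for $n\ge4$. For $n\le3$, every generic generator lies in $\QQ x_{P_0}+\cA$.
\end{proposition}

\begin{proof}
Give $A,B,x_P$ the weights $2,3,1$. This makes $\tR$ a graded domain whose weight zero part consists of constants. Let $W$ be a generic generator. Each $W_P-W_Q$ divides $D^\ell$, so it is homogeneous. The weight zero component of $W_P$ is fixed by $G_0$, hence independent of $P$. So $W_P-W_Q$ has weight at least $1$, and
\[
N(N-1)\le6\ell\le6(N-2).
\]
This says $(N-3)(N-4)\le0$. Thus $n\le3$, equality holds, and every $W_P-W_Q$ has weight $1$. The quotient $(x_{P_0}-x_{Q_0})/(W_{P_0}-W_{Q_0})$ is then a non-zero constant, and Lemma \ref{lem:affine} finishes the proof.
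\end{proof}

\subsection{The Fueter family}

\begin{proposition}\label{prop:gen3}
In the Fueter family with $n=3$, every generic generator lies in $\QQ T+\cA$ or in $\QQ T^{-1}+\cA$, where $T=4/x_{P_0}$.
\end{proposition}

\begin{proof}
We have $\alpha=T^3-6T-3/T$, and $T^{\pm1}\in R$. Geometrically, $\cL$ is an $A_4$-cover of the $\alpha$-line, branched to order $3$ over $8,-8,\infty$. It has genus one.

Let $W$ be a generic generator, and expand its conjugates as Puiseux series at $\alpha=\infty$. One of them, $W_0$, has integral exponents, and inertia permutes the others, $W_1,W_2,W_3$. For distinct $i,j\ge1$, let $a=\deg(W_i-W_j)$ and $a'=\deg(W_i-W_0)$. Then either $a'=a$, or $a'$ is an integer greater than $a$. Also $6a+6a'=\deg D^2=4$.

Suppose $a'>a$. The function $u=(W_1-W_2)/(W_1-W_0)$ has a zero of order $3(a'-a)=6a'-2$. It can take the values $0,1,\infty$ only at the twelve points over $\pm8$ and $\infty$. At three of these points inertia permutes $W_0,W_1,W_2$ cyclically, and there $u\ne0,1,\infty$. The Riemann--Hurwitz formula gives $2\deg u\ge3\deg u-9$. Hence $6a'-2\le9$, and $a'=1$.

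So $(a,a')$ is $(\frac13,\frac13)$ or $(-\frac13,1)$. These are the pairs belonging to $T$ and to $T^{-1}$. For the matching $\xi=T^{\pm1}$, all the quotients $(\xi_P-\xi_Q)/(W_P-W_Q)$ are integral and have degree zero. They are therefore constant, and Lemma \ref{lem:affine} applies.
\end{proof}

For larger $n$ we use the Siegel functions $g_v$, indexed by non-zero row vectors $v\in(\QQ/\ZZ)^2$. Up to constants they satisfy $g_v\circ\sigma=g_{v\sigma}$ for $\sigma\in\mathrm{SL}_2(\ZZ)$. Their orders are $\ord_qg_v=\frac12\mathbf B(v_1)$, where $\mathbf B(y)=\{y\}^2-\{y\}+\frac16$ \cite[Chapter 2]{KL}.

\begin{theorem}[Kubert--Lang {\cite[Chapter 4, Theorems 1.1--1.3]{KL}}]\label{thm:KL}
If $f$ is a modular unit, then some power $f^{2^i}$ is a constant times a product of integral powers of Siegel functions.
\end{theorem}

\begin{lemma}\label{lem:mean}
For a modular unit $f$, the mean of $\ord_q(f\circ\sigma)$ over $\sigma\in\Gamma_0(4)$ lies in $\frac13\ZZ[\frac12]$.
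\end{lemma}

\begin{proof}
The mean is taken over a finite quotient of $\Gamma_0(4)$, and it is additive in $f$. By Theorem \ref{thm:KL} we may take $f=g_v$. Write $v=v'+v''$, where $v'$ has $2$-power order and $v''$ has odd order $m$. The orbit of $v$ is the sum of the orbit of $v'$ and the set of all vectors of order $m$. Modulo a power of $2$, the image of $\Gamma_0(4)$ is a $2$-group. So the orbit of $v'$ has $2$-power size, which settles the case $m=1$.

For $d\mid m$, the distribution relation gives $\sum_{dw=0}\mathbf B(v_1'+w_1)=\mathbf B(dv_1')$. The orbit of $v'$ is stable under $\operatorname{diag}(d,d^{-1})$, so the mean of the right side over this orbit does not depend on $d$. By M\"obius inversion, the mean for $g_v$ is zero when $m>1$.
\end{proof}

\begin{proposition}\label{prop:genF}
In the Fueter family with odd $n\ge5$, there is no generic generator.
\end{proposition}

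\begin{proof}
Suppose $W$ is one. Then $f=W_{P_0}-W_{Q_0}$ divides $D^\ell$, so it is a modular unit. Label the conjugates so that the inertia group at $q=0$ is $\langle U\rangle$. The ring $R\otimes_\cA\CC[[q]]$ is a product of discrete valuation rings, one for each $U$-orbit in $\Omega$, and $W$ generates it. Hence $\ord_q(W_P-W_Q)$ is $1/l$ if $P\ne Q$ lie in a common orbit of length $l$, and is $0$ otherwise.

Let $\sigma\in\mathrm{SL}_2(\ZZ/n\ZZ)$ have bottom row $(y,z)$. The points $\sigma P_0$ and $\sigma Q_0$ lie in a common orbit exactly when $z=\pm y$. In that case $y$ is a unit and the orbit has length $n$. This accounts for $2\varphi(n)$ of the $2N$ possible bottom rows. So the mean in Lemma \ref{lem:mean} equals
\[
\frac{\varphi(n)}{nN}=\frac{2}{n\psi(n)},\qquad\text{where }\psi(n)=n\prod_{p\mid n}\Big(1+\frac1p\Big)\in\ZZ.
\]
For odd $n\ge5$ this does not lie in $\frac13\ZZ[\frac12]$.
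\end{proof}

\section{Specialization of generators}\label{sec:special}

The aim of this section is the following result.

\begin{theorem}\label{thm:special}
In either family there is a $\delta>0$ with the following property. For all but a proportion $O(H^{-\delta})$ of $b\in\cB$, every generator of the specialized field $K_n$ lies in $\QQ W(b)+\QQ$ for some generic generator $W$.
\end{theorem}

Put $Y=\lfloor H^\eta\rfloor$. Let $b$ be typical and let $\theta$ be a generator. Define
\[
u_1=\theta_{P_0}-\theta_{Q_0},\quad u_2=-Uu_1,\quad u_3=-u_1-u_2,\qquad h=h(\theta)=\sum_{\sigma\in G}\log\max_i|\sigma u_i|.
\]
Each $u_i$ is a difference of two distinct conjugates of $\theta$, so it divides $\Disc K$. Thus
\begin{equation}\label{eq:norm}
1\le\prod_\sigma|\sigma u_i|\le H^{O(1)}.
\end{equation}

\begin{lemma}\label{lem:height}
We have $h\le H^{O(1)}$, and $\bigl|\log|\theta_P-\theta_Q|\bigr|\ll h+\log H$ for all $P\ne Q$. If $u_2/u_1$ is fixed by $U$, then $h\ll\log H$.
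\end{lemma}

\begin{proof}
A monic integer polynomial of degree $N$ and discriminant $\Delta\ne0$ has an integer translate whose coefficients are at most $\exp(O_N(|\Delta|^N))$ \cite[Theorem 4.2*]{EG}. This gives the first claim.

The logarithmic Weil height of $Uu_1/u_1$ is at most $h$, and $Vu_1=-u_1$. So $\sigma u_1/u_1$ has height $O(h)$ for each $\sigma\in G_0$. Writing elements of $G_0$ as words in $U$ and $V$, we see that $\theta_P-\theta_Q$ is a sum of $O(1)$ terms $\sigma u_1$ with $\sigma\in G_0$. Hence $(\theta_P-\theta_Q)/u_1$ has height $O(h+1)$. By \eqref{eq:norm}, some $\sigma\in G$ has $|\sigma u_1|\le H^{O(1)}$. Applying this $\sigma$ gives the upper bound for all the differences. The lower bound follows because their product is a non-zero integer.

If $z=Uu_1/u_1$ is fixed by $U$, then $z^n=U^nu_1/u_1=1$. So $|\sigma u_2|=|\sigma u_1|$ for all $\sigma$, and \eqref{eq:norm} gives the last claim.
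\end{proof}

\subsection{Large generators}

\begin{proposition}\label{prop:large}
There is a constant $C$, depending only on $n$, such that the following holds for all sufficiently small $\eta$. Among any $Y$ consecutive integer points on a line parallel to the last coordinate axis, only $O(\log H)$ are typical and have a generator with $h\ge C\log H$.
\end{proposition}

\begin{proof}
Let $b_0$ be a typical point of the segment. Let $b(t)$ be obtained by adding $t$ to its last coordinate, and choose a branch about $b_0$ as in Section \ref{sec:families}. For $f\in\tR$, write $f^\sigma(t)$ for the value of $\sigma f$ at $b(t)$.

Fix, independently of $b_0$, an $\cA$-basis $\widetilde\omega_1,\dots,\widetilde\omega_g$ of $\tR$ that is integral over $\ZZ[\ba]$. Let $\Lambda$ be its $\ZZ[t]$-span in $F=\tR\otimes_\cA\QQ(t)$. By (T3) at $b_0$, the algebra $F$ is a field. Since $\tR[1/D]$ is \'etale, there are fixed positive integers $c_1,c_2$ such that
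\[
\partial=c_1D(b(t))^{c_2}\,\frac{d}{dt}
\]
preserves $\Lambda$. It commutes with $G$ and raises the degrees of coordinates by $O(1)$.

{\bf Step 1: Types.} Put $\varepsilon=1/(100g)$. To a generator with $h\ge C\log H$ we attach the following data, which we call its type:
\begin{itemize}
\item the power $h_0$ of $2$ with $h_0\le h<2h_0$;
\item for each $\sigma\in G$, the least index $i_\sigma$ at which $|\sigma u_i|$ is minimal;
\item for each $\sigma\in G$, the number $s_\sigma$ obtained by rounding $\log(\max_i|\sigma u_i|/\min_i|\sigma u_i|)$ down to a multiple of $\varepsilon h_0$.
\end{itemize}
The data for $\sigma$ and $\tau\sigma$ agree. The two largest of the $|\sigma u_i|$ differ by a factor of at most $2$. So for large $C$, \eqref{eq:norm} shows that $\Sigma=\sum s_\sigma$ satisfies
\[
2.9h\le\Sigma\le3h<6h_0.
\]
By Lemma \ref{lem:height} there are $O(\log H)$ types. We fix one, and show that it occurs at $O(1)$ points.

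{\bf Step 2: The auxiliary functions.} Put
\[
d=10\lceil12h_0/\log H\rceil,\qquad d'=11d/10,\qquad Z=\lceil2e^{0.55\Sigma/g}\rceil.
\]
Consider pairs $p_1,p_2\in\Lambda$ whose coordinates have degree less than $d$ and coefficients in $[0,Z]$, and put $p_3=-p_1-p_2$. By Cauchy's estimate on $|t|\le H^{1/2}$, the $j$-th Taylor coefficient of $p_i^\sigma$ is at most $ZH^{O(1)}\min(1,H^{-(j-d)/2})$.

Because of the symmetry $\tau$, the first $d'$ coefficients of the functions $p^\sigma_{i_\sigma}$ amount to $d'$ real numbers for each $\sigma$. Cut the range of each into $\lceil e^{s_\sigma}\rceil$ equal parts. There are at most $(2^ge^\Sigma)^{d'}<Z^{2gd}$ boxes, so two pairs fall in the same box. Let $(p_1,p_2)\ne0$ be their difference.

The first $d'$ coefficients of $p^\sigma_{i_\sigma}$ are now at most $ZH^{O(1)}e^{-s_\sigma}$. The later ones are at most $ZH^{O(1)}e^{-s_\sigma}H^{-(j-d')/2}$, since $H^{-(d'-d)/2}\le e^{-6h_0}$. For large $C$ and small $\eta$ we have $H^{O(1)}(2Y)^{d'}\le e^{\varepsilon h_0}$. Hence, for $|t|\le2Y$,
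\begin{equation}\label{eq:aux}
|p_i^\sigma(t)|\le Ze^{\varepsilon h_0},\qquad |p^\sigma_{i_\sigma}(t)|\le Ze^{\varepsilon h_0-s_\sigma}.
\end{equation}

{\bf Step 3: Vanishing.} Suppose the type occurs at $b(t_1)$, where $|t_1|\le Y$. Put
\[
\Phi_\sigma(t)=(\sigma u_2)\,p_1^\sigma(t)-(\sigma u_1)\,p_2^\sigma(t).
\]
Both triples $(u_i)$ and $(p_i)$ sum to zero. So, up to sign, the indices $1,2$ may be replaced here by any two distinct indices. Taking one of them to be $i_\sigma$ and using \eqref{eq:aux}, we obtain
\[
\prod_\sigma\sup_{|t|\le2Y}|\Phi_\sigma|\le\exp\bigl(0.55\Sigma-\Sigma+h+h_0/100+O(1)\bigr)\le e^{-h_0/4}.
\]
For each $j\ge0$, the numbers $(\partial^j\Phi_\sigma)(t_1)$ are the conjugates of the algebraic integer
\[
\beta_j=u_2\,(\partial^jp_1)(t_1)-u_1\,(\partial^jp_2)(t_1)\in L_{b(t_1)}.
\]
So all the $\Phi_\sigma$ vanish at $t_1$ to the same order $j$, possibly infinite. If $j$ is finite, then $\beta_j\ne0$, and Cauchy's estimate gives
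\[
1\le\prod_\sigma|\sigma\beta_j|\le\bigl(j!\,H^{O(j)}\bigr)^ge^{-h_0/4}.
\]
Since $h_0\le H^{O(1)}$, it follows that $j\gg h_0/\log H$. For large $C$ we conclude that $j-1\gg d$.

{\bf Step 4: Counting zeros.} The coordinates of $w=p_1\partial p_2-p_2\partial p_1$ are polynomials of degree $O(d)$. We have
\[
(\sigma u_1)\,w^\sigma=\Phi_\sigma\,\partial p_1^\sigma-p_1^\sigma\,\partial\Phi_\sigma,
\]
and the matrix $(\widetilde\omega_i^\sigma(t))$ is invertible on our disc. So every coordinate of $w$ vanishes to order at least $j-1\gg d$ at $t_1$. If $w\ne0$, there are only $O(1)$ such points $t_1$.

If $w=0$, then $(p_1,p_2)=(\kappa_1p,\kappa_2p)$, where $p\in\{p_1,p_2\}$ is non-zero and $\kappa_1,\kappa_2\in F$ are algebraic over $\QQ$ and not both zero. The polynomial $D(b(t))$ has simple zeros. So $\langle U\rangle$ is an inertia group of $F/\QQ(t)$ by \eqref{eq:inertia}, and it fixes $\kappa_1$ and $\kappa_2$. For large $C$, the last claim of Lemma \ref{lem:height} gives $u_2\kappa_1\ne u_1\kappa_2$. Hence $\Phi_\sigma$ is a non-zero constant times $p^\sigma$. The coordinates of $p$ then vanish to order at least $j$ at $t_1$, and again there are $O(1)$ such points.
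\end{proof}

\subsection{Generators of polynomial size}

We need a form of Minkowski's second theorem for polynomial vectors. Here $|\cdot|$ denotes the maximum norm.

\begin{lemma}\label{lem:minkowski}
Given $r,\nu\ge1$ and $C',\varepsilon>0$, there is a $d$ such that the following holds for all sufficiently small $\eta$ and large $H$. Let $M(t)$ be an invertible $r\times r$ matrix of holomorphic functions on the polydisc $|t|\le H^{1/4}$ in $\CC^\nu$. Suppose that $M(t)$ is real for real $t$, and that the entries of $M$ and $M^{-1}$ are bounded by $H^{C'}$. Then there are $W_1,\dots,W_r\in\ZZ[t]^r$ of degree at most $d$, linearly independent over $\QQ(t)$, with
\[
\prod_{j=1}^r\ \sup_{|t|\le2H^\eta}|M(t)W_j(t)|\le H^\varepsilon|\det M(0)|.
\]
\end{lemma}

\begin{proof}
In this proof, implied constants may depend on $d$. Put $d'=d+\lceil8C'\rceil$. Let $m$ and $m'$ be the numbers of monomials with degree in $[0,d]$ and in $(d,d']$ respectively. Then $m'/m\to0$ as $d\to\infty$. For $W\in\RR[t]^r$ of degree at most $d$, let $\|W\|$ be the largest absolute value of a Taylor coefficient of $MW$ of degree at most $d'$.

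The map sending $W$ to the part of $MW$ of degree at most $d$ is block triangular, with determinant $(\det M(0))^m$. So the set $\mathcal C$ on which this part has coefficients at most $1$ has volume $2^{rm}|\det M(0)|^{-m}$. Multiplying by $M^{-1}$, we see that on $\mathcal C$ the coefficients of $W$ are $O(H^{C'})$. Hence the other $rm'$ coefficients that enter $\|W\|$ are $O(H^{2C'})$.

Cut $\mathcal C$ into $O(H^{2C'rm'})$ pieces on which each of these coefficients varies by at most $2$. Half the difference of two points in one piece has norm at most $1$. So the unit ball has volume $\gg|\det M(0)|^{-m}H^{-2C'rm'}$. By Minkowski's theorem, the successive minima $\lambda_1\le\dots\le\lambda_{rm}$ of the integer lattice satisfy
\[
\lambda_1\cdots\lambda_{rm}\ll|\det M(0)|^mH^{2C'rm'}.
\]
A $\QQ(t)$-subspace of dimension $j-1$ projects injectively to some $j-1$ coordinates. It therefore contains at most $(j-1)m$ polynomial vectors of degree at most $d$ that are independent over $\QQ$. So we can choose the $W_j$ in turn, independent over $\QQ(t)$, with $\|W_j\|\le\lambda_{(j-1)m+1}$. Then
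\[
\prod_j\|W_j\|\ll|\det M(0)|\,H^{2C'rm'/m}.
\]
Finally, a coefficient of $MW$ of degree $i>d'$ is $\ll H^{2C'-(i-d)/4}\|W\|\le H^{-(i-d')/4}\|W\|$. Hence $|MW|\ll H^{\eta d'}\|W\|$ for $|t|\le2H^\eta$. Take $d$ large, and then $\eta$ small.
\end{proof}

\begin{proposition}\label{prop:small}
Fix $C_1>0$. Call a typical $b$ \emph{bad} if it has a generator $\theta$ with
\[
H^{-C_1}\le|\theta_P-\theta_Q|\le H^{C_1}\qquad(P\ne Q)
\]
that does not lie in $\QQ W(b)+\QQ$ for any generic generator $W$. If $\eta$ is sufficiently small, the bad points form a proportion $O((\log H)^{N^2}/Y)$ of $\cB$.
\end{proposition}

\begin{proof}
Let $\gamma$ be as in Lemma \ref{lem:gap}, and put $S=\lfloor H^{\gamma/2}\rfloor$ and $\varepsilon=\gamma/(4N^2)$. By \eqref{eq:typical}, we may assume that $Y\le S$ and that $[\OO_K:R_b]\le H^\varepsilon$ for typical $b$.

Consider the integer translates of the progression $\{t'+St'':t',t''\in\{0,\dots,Y-1\}^k\}$. Each point lies in $Y^{2k}$ of them, and $O(\#\cB)$ of them meet $\cB$. So it is enough to show that each contains $O(Y^{2k-1}(\log H)^{N^2})$ bad points. If it contains a bad point $b_0$, its points have the form
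\[
b(t)=b_0+t'+St'',\qquad t=(t',t'')\in\ZZ^{2k},\quad|t|\le Y.
\]
Choose a branch about $b_0$. Sort the bad points according to the powers $\rho_{PQ}$ of $2$ with $\rho_{PQ}\le|\theta_P-\theta_Q|<2\rho_{PQ}$. There are $O((\log H)^{N^2})$ classes. Let $\mathcal T$ be the set of $t$ in one class. We must show that $\#\mathcal T\ll Y^{2k-1}$.

{\bf Step 1: A short polynomial vector.} Give $\CC^\Omega/\CC$ the norm $\max|z_P-z_Q|/\rho_{PQ}$. The conjugation $(z_P)\mapsto(\bar z_{\tau P})$ is an isometry. Choose a basis fixed by it in which the norm is comparable to the maximum norm, with constants depending only on $r$. Let $M(t)$ be the matrix of the map $w\mapsto(w_P(b(t)))_P$ in this basis, so that
\[
|M(t)w|\asymp\max_{P\ne Q}\frac{|w_P(b(t))-w_Q(b(t))|}{\rho_{PQ}}.
\]
The function $(\det M(t))^2$ is a constant multiple of $D(b(t))^\ell$, so $|\det M(t)|\asymp|\det M(0)|$. Lemma \ref{lem:minkowski} applies with $C'=C_1+O(1)$. Let $d$ and $W_1,\dots,W_r$ be as given there, and let $\mu_1,\dots,\mu_r$ be the suprema. From now on, implied constants may depend on $d$.

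Suppose that $\#\mathcal T>rd(2Y+1)^{2k-1}$. Then no non-zero polynomial of degree at most $rd$ vanishes on $\mathcal T$. Choose $t_1\in\mathcal T$ at which the vectors $W_j(t_1)$ are independent. If $\theta$ is the generator at $b(t_1)$, then $[\OO_K:R_{b(t_1)}]\,\theta$ gives a non-zero $w\in\ZZ^r$ with $|M(t_1)w|\ll H^\varepsilon$. We may replace some $W_j(t_1)$ by $w$ and keep the vectors independent. Taking determinants,
\[
|\det M(t_1)|\ll H^\varepsilon\prod_{i\ne j}\mu_i\le H^{2\varepsilon}|\det M(0)|/\mu_j.
\]
So $W=W_j$ satisfies $W(t_1)\ne0$ and
\begin{equation}\label{eq:short}
|M(t)W(t)|\ll H^{2\varepsilon}\qquad\text{for all complex }|t|\le2Y.
\end{equation}

{\bf Step 2: Descent to the parameter space.} For $1\le i\le k$, the derivation $\partial_i=\partial/\partial t_i''-S\,\partial/\partial t_i'$ kills $b(t)$, and hence $M(t)$. By \eqref{eq:short} and Cauchy's estimate,
\[
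|M\,\partial_iW|=|\partial_i(MW)|\ll SH^{2\varepsilon}=o(H^\gamma)\qquad(|t|\le Y).
\]
For $t\in\mathcal T$, Lemma \ref{lem:gap} now shows that $W(t)$ and $\partial_iW(t)$ are both rational multiples, modulo $\QQ$, of the generator at $b(t)$. So the $2\times2$ minors of $(W,\partial_iW)$ vanish on $\mathcal T$. They have degree at most $2d\le rd$, so they vanish identically.

Use $\ba=b(t)$ and $t''$ as coordinates on $\ZZ[t]$. Then $\partial_i$ becomes $\partial/\partial t_i''$, so the ratios of the entries of $W$ depend on $\ba$ alone. By Gauss's lemma,
\[
W(t)=\phi(t)\,W^*(b(t)),\qquad\phi\in\ZZ[t],\quad W^*\in\ZZ[\ba]^r.
\]

{\bf Step 3: The index.} Put $J(\ba)=I(\ba;W^*(\ba))\in\ZZ[\ba]$. Then
\[
I(b(t);W(t))=\phi(t)^{\binom N2}J(b(t)).
\]
This polynomial is non-zero at $t_1$, where $W(t_1)$ is a non-zero multiple of $\theta$ modulo $\QQ$. We have $\prod_{P\ne Q}\rho_{PQ}\le|\Disc K|\ll|D(b_0)|^\ell$. So \eqref{eq:index} and \eqref{eq:short} bound the polynomial by $O(H^{\varepsilon N^2})$ on $|t|\le1$. Its degree is bounded. By multiplicativity of the Mahler measure, the coefficients of its factor $J(b(t))$ are $O(H^{\gamma/4})=o(S)$.

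If $J$ had degree $l\ge1$, then some monomial of degree $l$ in $t''$ would appear in $J(b_0+t'+St'')$ with coefficient a non-zero multiple of $S^l$. So $J$ is a non-zero constant, and $W^*$ is a generic generator. But $\theta\in\QQ W^*(b(t_1))+\QQ$, contrary to the choice of $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:special}]
Take $C$ from Proposition \ref{prop:large}. By Lemma \ref{lem:height}, generators with $h<C\log H$ satisfy the size condition of Proposition \ref{prop:small}, for some $C_1$ depending only on $n$. Choose $\eta$ small enough for both propositions. The atypical points and the points counted by the two propositions form a proportion $O(H^{-\eta/2})$ of $\cB$.
\end{proof}

\section{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The question is local. Indeed, suppose that $\lambda_px+\mu_p$ generates the maximal order at each $p$, with $(\lambda_p,\mu_p)=(1,0)$ for almost all $p$. Choose $\lambda\in\QQ$ with $v_p(\lambda)=v_p(\lambda_p)$ for all $p$, and then $\mu\in\QQ$ with $\mu-\mu_p\lambda/\lambda_p\in\ZZ_p$ for all $p$. Then $\lambda x+\mu$ generates at every prime.

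The characteristic polynomial of $\lambda x+\mu$ is $f_{\lambda^2s,\lambda^3t}(T-\mu)$. As $j\ne0,1728$, this runs over all the translates with invariant $j$. So we must find which $j\in\QQ_p$ belong to a maximal translate. By \eqref{eq:j}, $j$ determines and is determined by $s^3/t^2$. When $v_p(s)$ and $v_p(t)$ are prescribed, $s^3/t^2$ takes every value of valuation $3v_p(s)-2v_p(t)$.

{\bf Case I: $p\ge5$.} By Proposition \ref{prop:odd}, we need some quadratic twist of $E$ to have an integral model with $v_p(\Delta)\le1$. This is condition (1).

{\bf Case II: $p=3$.} By Proposition \ref{prop:odd} there are three kinds of maximal pair $(s,t)$. If $v_3(m)=1$, then $s$ and $t$ are units and $v_3(j)=2$. If $3\mid t$ and $3\nmid s$, then $v_3(j-1728)=3+2v_3(t)$. In the remaining case $t$ and $m$ are units and $m$ is not a cube. Then $v_3(j-1728)=3$, and $j=(48s)^3/m$ is a non-cube of valuation $3+3v_3(s)$. Conversely, each $j$ in condition (2) arises from a pair with these valuations of $s$ and $t$, and \eqref{eq:j} shows that the pair is of the corresponding kind.

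{\bf Case III: $p=2$.} We use Proposition \ref{prop:two}. The maximal $f_1$ give exactly the $j$ with $v_2(j)\in\{10\}\cup\{12,15,\dots\}$. The polynomial $f_2$ is maximal exactly when $v_2(j)=3$ or $j\in16+64\ZZ_2$. All such $j$ occur, since $m_2=w^2+w$ for $u=0$ and $m_2=w^2+w+7$ for $u=-1$. The polynomial $f_3$ is maximal exactly when $v_2(j)\in\{-1,0\}$. All such $j$ occur, since $m_3=16w^2+w$ for $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:field}]
A rational root forces $\alpha=\pm8$. So does a factorization $(T^2+aT+b)(T^2-aT+c)$, since $bc=-3$ and $b+c=a^2-6$ give $a=\pm2$ and $b-c=\pm4$. Hence the polynomial is irreducible.

We may assume $\alpha\ne0$. The polynomial is $f_{1,\alpha}$, which belongs to a curve with invariant $j'=2^{12}3^3/(64-\alpha^2)$. Let $p$ be odd. If $p^2\nmid\alpha^2-64$, then $f_{1,\alpha}$ is maximal at $p$ by Proposition \ref{prop:odd}. Otherwise $v_p(j')$ is too small for admissibility. Also $v_2(\alpha^2-64)$ is $0$, $2$, $4$, $6$ or at least $9$. It follows that this curve is admissible exactly when \eqref{eq:alpha} holds. So \eqref{eq:alpha} is equivalent to the existence of a generator in $\QQ T+\QQ$.

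A generator in $\QQ T^{-1}+\QQ$ would make $E_\alpha$ admissible. If $3\nmid\alpha$, then $v_3(j(E_\alpha))<0$. If $3\mid\alpha$, then $E_\alpha$ has good reduction at $3$. In both cases condition (2) fails. The converse now follows from Theorem \ref{thm:special} and Proposition \ref{prop:gen3}. Finally, two generators in $\QQ T+\QQ$ have the same discriminant, so they agree up to sign and translation.
\end{proof}

Theorem \ref{thm:fueter} follows from Theorem \ref{thm:special} and Proposition \ref{prop:genF}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (1) and (2) follow from Theorem \ref{thm:special} with $H=X^{1/6}$, Proposition \ref{prop:genW} and Theorem \ref{thm:criterion}. It remains to compute, for $n=2,3$, the density of the curves having a generator $\lambda x+\mu$. As above, this is a local condition, and it is invariant under twisting. It holds at each $p\ge5$ with $p^2\nmid D$. By Lemma \ref{lem:squares}, the density is therefore the product of the local densities.

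Call $(A,B)\in\ZZ_p^2$ \emph{reduced} unless $p^2\mid A$ and $p^3\mid B$. Let $\sigma_p$ be the measure of the reduced pairs satisfying the condition at $p$. The minimal pairs are the reduced pairs together with their twists $(p^2A,p^3B)$. So the density is
\[
\prod_p\frac{\sigma_p(1+p^{-5})}{1-p^{-10}}=\zeta(5)\prod_p\sigma_p.
\]

{\bf Case I: $n=3$.} For $p\ge5$ the condition on a reduced pair is $p^2\nmid D$, so $\sigma_p=1-2p^{-2}+p^{-3}$. For $p=3$, the maximal pairs $(s,t)$ have measure $2/3$, by the proof of Proposition \ref{prop:odd}. The pairs $(A,B)=(-3s,-t/4)$ that they give are reduced, so $\sigma_3=2/9$.

For $p=2$, put $z=j/(j-1728)=-4A^3/(27B^2)$. The reduced pairs with $v_2(j)\in\{12,15,\dots\}$ are those with $v_2(A)\ge2$ and $v_2(B)=1$. Those with $v_2(j)=10$ have $v_2(A)=v_2(B)=2$. In the remaining cases $v_2(A)=0$ and $v_2(B)=1$. On this set, which has measure $1/8$, the unit $z$ is uniformly distributed and $v_2(j)=6-v_2(z-1)$. We need $v_2(z-1)\in\{3,6,7\}$ or $z\equiv13\pmod{16}$. Hence
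\[
\sigma_2=\frac1{16}+\frac1{64}+\frac18\Big(\frac18+\frac1{64}+\frac1{128}+\frac18\Big)=\frac{115}{1024}.
\]
The stated constant is $\frac{115}{1024}\cdot\frac29\big/\big(\frac58\cdot\frac{22}{27}\big)=\frac{69}{1408}$.

{\bf Case II: $n=2$.} Fix $a\in\ZZ_p$. By Dedekind's criterion, the cubic $T^3+aT^2+bT+c$ is maximal for a set of $(b,c)$ of measure $1-p^{-2}$. For $p\ne3$ we can translate to $a=0$, so $\sigma_p=1-p^{-2}$. For $p=3$ we must also allow $a=\pm1$. Then $x=3T+a$ gives the reduced pair $(9b-3,\,27c-9ab+2a)$, and this map multiplies measures by $3^{-5}$. The three sets of pairs are disjoint, since $x$ itself generates only when $a=0$, and $B\equiv2a\pmod9$ otherwise. Hence $\sigma_3=(1-3^{-2})(1+2\cdot3^{-5})$.
\end{proof}

\section{A family with monogenic \texorpdfstring{$K_4$}{K4}}\label{sec:related}

Although monogenic fields $K_4$ have density zero, there are infinitely many of them.

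\begin{proposition}
Let $u\in\ZZ$, and suppose that $w=2304u^3+1$ is squarefree. Then the field $K_4$ of $y^2=x^3+12ux+\frac13$ is a monogenic sextic field of discriminant $2^63^{11}w^3$.
\end{proposition}

\begin{proof}
If $2P=(e,0)$ on $y^2=x^3+Ax+B$, then $\theta=x(P)-e\in K_4$ satisfies $\theta^2=3e^2+A$. Hence $\theta^6+3A\theta^4=4A^3+27B^2$. In our case $\theta$ is a root of $f=T^6+36uT^4-3w$, which has the stated discriminant. This polynomial is Eisenstein at $3$, so it is maximal there and $K_4=\QQ(\theta)$. For $p\mid w$, the only repeated root is $0$, and $v_p(f(0))=1$. Finally, $f\equiv(T^3+1)^2+2T^3\pmod4$, and $T^3$ is prime to $T^3+1$ modulo $2$. Dedekind's criterion shows that $f$ is maximal at $2$.
\end{proof}

The value $w$ is squarefree for infinitely many $u$, by a theorem of Erd\H os \cite{Erdos}. We do not know whether such a family, with Galois group $G$, exists for any $n\ge5$.

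\begin{thebibliography}{99}

\bibitem{ABS} L. Alp\"oge, M. Bhargava and A. Shnidman, \emph{A positive proportion of quartic fields are not monogenic yet have no local obstruction to being so}, arXiv:2107.05514.

\bibitem{AMZ} F. Amoroso, D. Masser and U. Zannier, \emph{Pencils of norm form equations and a conjecture of Thomas, II}, arXiv:2609.09995.

\bibitem{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem{Erdos} P. Erd\H os, \emph{Arithmetical properties of polynomials}, J. London Math. Soc. \textbf{28} (1953), 416--425.

\bibitem{EG} J.-H. Evertse and K. Gy\H ory, \emph{Effective reduction theory of integral polynomials of given discriminant, and related topics}, arXiv:2409.02627. The quoted bound is proved in their book \emph{Discriminant Equations in Diophantine Number Theory}, Cambridge University Press, 2017, Chapter 6.

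\bibitem{FV} V. Fleckinger and M. V\'erant, \emph{Families of non-Galois quartic fields}, J. Number Theory \textbf{54} (1995), 261--268.

\bibitem{GSS} T. A. Gassert, H. Smith and K. E. Stange, \emph{A family of monogenic $S_4$ quartic fields arising from elliptic curves}, J. Number Theory \textbf{197} (2019), 361--382; arXiv:1708.03953.

\bibitem{GHMS} T. Graber, J. Harris, B. Mazur and J. Starr, \emph{Rational connectivity and sections of families over curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 671--692.

\bibitem{HJ} J. Harrington and L. Jones, \emph{Monogenic quartic polynomials and their Galois groups}, arXiv:2404.05487.

\bibitem{HB} D. R. Heath-Brown, \emph{Sums and differences of three $k$th powers}, J. Number Theory \textbf{129} (2009), 1579--1594.

\bibitem{KL} D. S. Kubert and S. Lang, \emph{Modular Units}, Grundlehren Math. Wiss. 244, Springer, 1981.

\bibitem{ND} K.-H. Nguyen-Dang, \emph{Eisenstein-prime obstruction sieve for monogenicity}, arXiv:2602.10488.

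\bibitem{RT} D. Roy and J. L. Thunder, \emph{An absolute Siegel's lemma}, J. Reine Angew. Math. \textbf{476} (1996), 1--26.

\bibitem{Serre} J.-P. Serre, \emph{Lectures on the Mordell--Weil Theorem}, Vieweg, 1989.

\bibitem{SmithTwo} H. Smith, \emph{Two families of monogenic $S_4$ quartic number fields}, Acta Arith. \textbf{186} (2018), 257--271.

\bibitem{SmithDiv} H. Smith, \emph{Non-monogenic division fields of elliptic curves}, arXiv:2007.12781.

\bibitem{Thomas} E. Thomas, \emph{Solutions to certain families of Thue equations}, J. Number Theory \textbf{43} (1993), 319--369.

\bibitem{Thue} A. Thue, \emph{\"Uber Ann\"aherungswerte algebraischer Zahlen}, J. Reine Angew. Math. \textbf{135} (1909), 284--305.

\end{thebibliography}

\end{document}
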